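\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{On the McKay correspondence for quadratic Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
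\maketitle

\begin{abstract}
We compute the quadratic Euler characteristic of every fibre of a projective crepant resolution of a variety with Gorenstein quotient singularities, in any dimension and over any field of characteristic zero. It is the trace form of the Galois set of irreducible representations of the local group, corrected by the conjugacy classes of odd age. The formula which uses conjugacy classes alone holds over number fields and for constant groups, but is false in general.
\end{abstract}

\textsf{Key words:} McKay correspondence, Grothendieck--Witt ring, algebraic stacks.

\tableofcontents

\section{Introduction}

Let $G\subset SL(V)$ be a finite group and $Y\to V/G$ a crepant resolution over $\mathbb{C}$. Batyrev \cite{Ba} and Denef and Loeser \cite{DL} proved Reid's conjecture \cite{Re} that the Euler number of $Y$ is the number of conjugacy classes of $G$. Over an arbitrary field $k$ the Euler number is the rank of a finer invariant, the quadratic or $\mathbb{A}^1$-Euler characteristic, which lies in the Grothendieck--Witt ring $\GW(k)$ (\cite{Le,LR}). We prove here the McKay correspondence for this invariant.

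Motivic integration, which gives the known versions of the correspondence for stacks (\cite{Ya,SU}), does not give this one. Its identities hold in rings where the class of $\mathbb{P}^1$ is invertible. The Euler characteristic of $\mathbb{P}^1$ is the hyperbolic plane, and inverting it in $\GW(k)$ destroys everything but the rank. Cohomological realizations recover the signatures and the discriminant, as in the work of Pajwani and P\'al \cite{PP} on Hilbert schemes of points. I know of no earlier formula in $\GW(k)$ itself for general $G$.\\

In Section 2 we attach two finite Galois sets to a quotient singularity, one of irreducible representations and one of conjugacy classes, and we state the theorem. The two sets have the same permutation representation, so that $\ell$-adic cohomology does not distinguish them. Their trace forms can differ, and the theorem says that the Euler characteristic selects the representations.

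The proof occupies Section 3. It rests on two facts. First, the determinants of the Euler pairing on the Galois invariants of numerical $K$-theory are the same for the resolution and for the quotient stack. They are positive real numbers, so the divisions which are impossible in $\GW(k)$ can be carried out on their logarithms. Second, these determinants and the signatures classify those orthogonal representations of a $2$-group which are unimodular away from $2$.

We then give two applications. We compare the theorem with the formula suggested by motivic integration, which turns out to fail for a fourfold over $\Q(a,b)$. We also compute the Euler characteristic of the whole resolution, for linear quotients and for isolated singularities.

We end with a few words on general varieties with non-isolated singularities. For these we determine the Euler characteristics of all the fibres, but not that of the total space.\\

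\textit{Notations and conventions:}\\

The field $k$ has characteristic zero, $\Gamma$ is its absolute Galois group, and a bar denotes base change to $\overline{k}$. Varieties are quasi-projective. A stack is a separated Deligne--Mumford stack of finite type over a field, with quasi-projective coarse space.

We write $\qf{a}\in\GW(k)$ for the form $ax^2$. A finite $\Gamma$-set $S$ is identified with a finite \'etale $k$-scheme, and $\Tr(S)\in\GW(k)$ is the trace form of its algebra of functions.

An \emph{orthogonal representation} is a finite-dimensional $\Q$-vector space with a nondegenerate symmetric bilinear form and an action by isometries. Actions of $\Gamma$ on such spaces are continuous, so they factor through finite quotients. An orthogonal representation $M$ of $\Gamma$ has a twist $\tw(M):=(M\otimes\overline{k})^{\Gamma}$, which is a quadratic space over $k$. We give $\Q^S$ the form for which $S$ is an orthonormal basis. Then $\tw(\Q^S)=\Tr(S)$.

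\section{Representations and conjugacy classes of a gerbe}

Let $\cG$ be a finite gerbe over $k$, so that $\overline{\cG}\simeq BG$ for a finite group $G$. Let $\cN$ be a vector bundle on $\cG$ which corresponds over $\overline{k}$ to an inclusion $G\subset SL_n$.

\begin{df}\label{d1}
We denote by $\Irr$ the $\Gamma$-set of isomorphism classes of simple vector bundles on $\overline{\cG}$. We denote by $\Cl$ the $\Gamma$-set of isomorphism classes of pairs $(s,\gamma)$, where $s\in\cG(\overline{k})$ and $\gamma:\mu_m\to Aut(s)$ is an injective homomorphism, for some $m\geq1$.

If $\mu_m$ acts on $\cN_s$ with weights $w_1,\dots,w_n\in\{0,\dots,m-1\}$, the age of $\gamma$ is the integer $\sum w_i/m$. The classes of age $i$ form a $\Gamma$-subset $\Cl^i$, and those of odd age a $\Gamma$-subset $\Cl^{\odd}$.
\end{df}

\begin{lem}\label{diag}
The $\Gamma$-modules $\Q^{\Irr}$ and $\Q^{\Cl}$ are isomorphic.
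\end{lem}

\textit{Proof:} Restriction along $\gamma$ sends $K_0(\overline{\cG})=\Z^{\Irr}$ to the representation ring $\Z[t]/(t^m-1)$ of $\mu_m$, on which $\Gamma$ acts trivially. Evaluation at $t=e^{2\pi i/m}$ therefore gives an equivariant linear map $\mathbb{C}^{\Irr}\to\mathbb{C}^{\Cl}$. Its matrix is the character table of $G$, which is invertible. $\Box$\\

This is Brauer's permutation lemma. The map used is the diagonalization morphism of \cite{T1,T2} in the case of a gerbe.\\

Let now $X$ be a variety with Gorenstein quotient singularities. It is the coarse space of a canonical smooth stack $\cX$, and $\cX\to X$ is an isomorphism in codimension one (\cite{Vi}). A point $x\in X$, closed or not, has a residual gerbe $\cG_x$ over $k(x)$, with a normal bundle $\cN_x$ in $\cX\times_X\Spec\cO_{X,x}$. Definition \ref{d1} gives finite \'etale $k(x)$-schemes $\Irr_x$ and $\Cl_x$. We write $\chi_c$ for the quadratic Euler characteristic with compact supports, which is recalled in \ref{LR}.

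The main theorem is the following.

\begin{thm}\label{main}
Let $X$ be a variety with Gorenstein quotient singularities over a field of characteristic zero, and $\pi:Y\to X$ a projective crepant resolution. For every point $x\in X$, the fibre $Y_x$ satisfies
$$\chi_c(Y_x)=\Tr(\Irr_x)+(\qf{-1}-1)\,\Tr(\Cl_x^{\odd})\qquad\text{in }\GW(k(x)).$$
In particular, if $-1$ is a square in $k(x)$, then $\chi_c(Y_x)=\Tr(\Irr_x)$.
\end{thm}

Let us spell this out for the origin of $X=V/G$, where $G\subset SL(V)$ is a finite $k$-subgroup scheme. Then $\Irr$ is the set of irreducible representations of $\overline{G}$, and $\Cl$ is the set of conjugacy classes of embeddings $\mu_m\to\overline{G}$. Taking ranks gives the classical correspondence.

For example, let $G$ be the constant group of order $3$ in $SL_2(\Q)$, and let $T$ be the trace form of $\Q(\sqrt{-3})$. Then $\Tr(\Irr)=1+T$ and $\Tr(\Cl^{\odd})=T$. The theorem gives $1+\qf{-1}T$, which is indeed the Euler characteristic of two conjugate lines meeting in a point.

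\section{Proof of the main theorem}

\subsection{Review of the results used}

\begin{prop}\label{LR}
There is a ring homomorphism $\chi_c:K_0(\mathrm{Var}_k)\to\GW(k)$, compatible with field extensions, such that $\chi_c(\mathbb{A}^1)=\qf{-1}$. For $Z$ smooth and projective, $\chi_c(Z)$ is the quadratic Euler characteristic of $Z$, and it is the class of $\bigoplus H^i(Z,\Omega^j)[j-i]$ with the pairing given by cup product and trace.
\end{prop}

\textit{Proof:} See \cite{LR} and \cite{AM}. $\Box$\\

We only need the case where $H^i(Z,\Omega^j)=0$ for $i\neq j$. Then $\chi_c(Z)$ is the class of the quadratic space $\bigoplus H^i(Z,\Omega^i)$, in which the pairing of two cycle classes is their intersection number.

The second result is the McKay correspondence over finite fields. Definition \ref{d1} makes sense there when $|G|$ is prime to the characteristic.

\begin{prop}\label{count}
Let $(\cG,\cN)$ be as in Section 2, but over $\mathbb{F}_q$, with $|G|$ prime to $q$. Let $F$ be the fibre over the origin of a crepant resolution of the coarse space of $\cN$. Then
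$$\#F(\mathbb{F}_q)=\sum_i q^i\,\#\Cl^i(\mathbb{F}_q).$$
\end{prop}

\textit{Proof:} Both sides are $q^n$ times the canonical volume of the set of $\mathbb{F}_q[[t]]$-points centred at the origin. For the left side this is Weil's formula, and for the right side it is the orbifold formula of \cite[\S2]{GWZ}. See also \cite{Ya}. $\Box$\\

A \emph{pair} $(\cW,E)$ is a smooth stack with a simple normal crossing divisor. We write $E_i$ for the irreducible components of $E$, and $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=\cW$. An \emph{elementary modification} of a pair is one of the following operations.

\begin{itemize}
\item The blow-up of an irreducible smooth closed substack having normal crossings with $E$. The exceptional divisor is added to the boundary. Centres of codimension one are allowed.
\item The construction of a root stack along one of the $E_i$.
\end{itemize}

\begin{prop}\label{fact}
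\begin{enumerate}
\item Let $\cW$ be a smooth stack with trivial generic stabilizer. Some sequence of elementary modifications of $(\cW,\emptyset)$ ends in a pair whose coarse space is a pair $(Z,E)$, and which is an iterated root stack over $(Z,E)$.
\item Let $(Z,E)$ and $(Z',E')$ be pairs of varieties, projective over a variety $X$. Suppose that $E$ and $E'$ are the preimages of the complement of a dense open $U\subset X$, over which both maps are isomorphisms. Then the two pairs are joined by a chain of elementary blow-ups and their inverses, through pairs with the same properties.
\end{enumerate}
\end{prop}

\textit{Proof:} Point (1) is destackification (\cite{Be,BR}). Point (2) is weak factorization (\cite[Thm. 0.3.1]{AKMW} and the remarks following it), applied to compactifications over a compactification of $X$. $\Box$

\subsection{Reduction to a cone}

Let $X_0$ be the coarse space of the total space of $\cN_x$. It is an affine cone over $k(x)$, and the action of $\Gm$ contracts it to its vertex $0$.

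\begin{lem}\label{cone}
There is a $\Gm$-equivariant projective crepant resolution of $X_0$ whose fibre over $0$ is isomorphic to $Y_x$.
\end{lem}

\textit{Proof:} The gerbe $\cG_x$ is formally smooth over $k$, and quasi-coherent sheaves on it have no higher cohomology. Its infinitesimal neighbourhoods therefore retract compatibly onto it, and the projection from its ideal to its conormal bundle splits. This identifies the completion of $\cX$ along $\cG_x$ with the completion of $\cN_x$ along the zero section. Thus $R:=\widehat{\cO}_{X,x}$ is isomorphic to $\widehat{\cO}_{X_0,0}$.

The scheme $Y_R$ is regular and crepant over $R$. Its exceptional prime divisors are thus exactly the exceptional divisorial valuations $v$ of discrepancy zero over $R$. Automorphisms of $R$ permute this finite set. As $X$ is $\Q$-factorial, the negative of some effective exceptional divisor is $\pi$-ample. Hence $Y_R$ is the blow-up of an ideal of the form
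$$J=\{f\in R\;:\;v(f)\geq m_v\text{ for all these }v\}.$$

Some power $2^e\in\Gm(\Q)$, with $e\geq 1$, fixes every $v$, and so preserves $J$. It acts with distinct eigenvalues in distinct degrees. Since $J$ is closed, it contains the homogeneous components of its elements. So $J=J_0R$ for a homogeneous ideal $J_0$ of $\cO(X_0)$.

The blow-up $Y_0$ of $J_0$ is equivariant, and its base change to $R$ is $Y_R$. The locus where $Y_0$ is singular or not crepant has a closed $\Gm$-stable image in $X_0$. This image does not contain $0$, so it is empty. $\Box$\\

Until the end of Section 3 we may therefore make the following assumptions. The variety $X$ is the coarse space of the total space of $\cN$, the point $x$ is its vertex, and $Y$ is equivariant. The field $k$ is finitely generated, since all the data descend to such a field and both sides of the formula commute with field extensions. We put $F=\pi^{-1}(0)$.

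Let $Z_1,\dots,Z_s$ be the connected components of $Y^{\Gm}$. They are smooth, projective and contained in $F$. Let $Y_j^+$ (resp. $Y_j^-$) be the locus of points $y$ such that $ty$ has a limit in $Z_j$ when $t\to0$ (resp. $t\to\infty$). By the theorem of Bia\l ynicki-Birula (\cite{BB}, and \cite{Br} over a general field), these are Zariski locally trivial affine bundles over $Z_j$, which meet transversally along $Z_j$. The $Y_j^+$ partition $Y$ and the $Y_j^-$ partition $F$.

Embed $Y$ equivariantly in the product of $X$ and a projective space, and number the $Z_j$ according to the weights of the latter. Then $\bigcup_{l\geq j}Y_l^+$ and $\bigcup_{l\leq j}Y_l^-$ are closed, and
\begin{equation}\label{order}
Y_i^+\cap Y_j^-=\emptyset\quad\text{for }i>j,\qquad Y_j^+\cap Y_j^-=Z_j.
\end{equation}
If $n_j$ denotes the rank of $Y_j^-\to Z_j$, we have
\begin{equation}\label{cells}
[F]=\sum_j[\mathbb{A}^{n_j}][Z_j]\qquad\text{in }K_0(\mathrm{Var}_k).
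\end{equation}

\subsection{Determinants of the Euler pairing}

Let $\cW$ be a smooth stack, proper over $X$. Let $K(\cW)$ be the Grothendieck group of coherent sheaves on $\overline{\cW}$, and $K'(\cW)$ that of the coherent sheaves supported over $0$. We have a $\Gamma$-invariant pairing
$$K(\cW)\times K'(\cW)\longrightarrow\Z,\qquad(u,v)=\chi(\overline{\cW},u\otimes^{L}v).$$
Let $N(\cW)$ and $N'(\cW)$ be the quotients of the two groups by the kernels of the pairing.

These quotients are free of the same finite rank. Indeed, $\cW$ is open in a smooth proper stack $\cW^c$ with projective coarse space, by \cite{Kr} and resolution of singularities. The restriction $K_0(\overline{\cW^c})\to K(\cW)$ is onto, and the pairing can be computed on $\cW^c$. By To\"en's Riemann--Roch theorem \cite{T1}, the Euler pairing of $\cW^c$ factors through a bilinear form on the complex cohomology of its inertia stack. So our integer-valued pairing has finite rank, which gives the claim.

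Every class is defined over a finite extension of $k$, so $\Gamma$ acts on $N(\cW)$ and $N'(\cW)$ through a finite quotient. In particular the pairing remains nondegenerate on the invariants of any subgroup.

\begin{df}
We denote by $r(\cW)$ the rank of $N(\cW)$. For an open subgroup $H\subset\Gamma$, we denote by $d_H(\cW)$ the absolute value of the determinant of the pairing
$$N(\cW)^H\times N'(\cW)^H\longrightarrow\Z.$$
\end{df}

Determinants of this kind are the factors of the regulator constants of \cite{DD}. In what follows, $\lambda$ stands for any one of the real-valued functions $r$ and $\log d_H$.

\begin{lem}\label{tri}
Suppose given equivariant surjections $\bigoplus_iK(\cW_i)\to K(\cW)$ and $\bigoplus_iK'(\cW_i)\to K'(\cW)$. Suppose that the induced pairing between $K(\cW_i)$ and $K'(\cW_j)$ always factors through $N(\cW_i)\times N'(\cW_j)$, is zero for $i>j$, and is the pairing of $\cW_i$ for $i=j$. Then $\lambda(\cW)=\sum_i\lambda(\cW_i)$.
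\end{lem}

\textit{Proof:} The pairing between $\bigoplus N(\cW_i)$ and $\bigoplus N'(\cW_i)$ is block triangular, hence nondegenerate. These two sums are therefore $N(\cW)$ and $N'(\cW)$, as $\Gamma$-modules. It remains to take $H$-invariants and determinants. $\Box$

\begin{lem}\label{add}
\begin{enumerate}
\item For a vector bundle $\mathcal{E}$ of rank $c$ on $\cW$, we have $\lambda(\mathbb{P}(\mathcal{E}))=c\lambda(\cW)$.
\item The blow-up of a smooth $C\subset\cW$ of codimension $c$ has $\lambda=\lambda(\cW)+(c-1)\lambda(C)$.
\item The $m$-th root stack along a smooth divisor $D$ has $\lambda=\lambda(\cW)+(m-1)\lambda(D)$. Its reduced divisor over $D$ has $\lambda=m\lambda(D)$.
\item We have $\lambda(Y)=\sum_j\lambda(Z_j)$.
\end{enumerate}
\end{lem}

\textit{Proof:} In the first three cases the derived category has a semi-orthogonal decomposition with the indicated pieces (\cite{BS}). For the divisor in (3), which is the gerbe of roots of a line bundle, this is the decomposition by weights. The embeddings $\Phi_i$ are composed of twists by line bundles, and of pull-backs and push-forwards along proper $X$-morphisms of smooth stacks, all defined over $k$. They have adjoints on both sides, and all these functors preserve the property of being supported over $0$.

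We apply \ref{tri} to the maps $u\mapsto\Phi_i(u^\vee)^\vee$ and $v\mapsto\Phi_i(v)$. The factorization follows by adjunction, the vanishing by semi-orthogonality, and the diagonal terms by full faithfulness.

For (4), take the closures in $Z_j\times Y$ of the graphs of $Y_j^\pm\to Z_j$. Their structure sheaves, used as kernels, define equivariant maps
$$\alpha_j:K(Z_j)\to K(Y),\qquad\beta_j:K(Z_j)=K'(Z_j)\to K'(Y).$$
By localization and homotopy invariance, $\sum\alpha_j$ and $\sum\beta_j$ are onto. The number $(\alpha_iu,\beta_jv)$ is the Euler characteristic of the product of $u\boxtimes v$ with a fixed class on $Z_i\times Z_j$. It therefore depends only on the numerical classes of $u$ and $v$. By (\ref{order}) the supports of $\alpha_iu$ and $\beta_jv$ are disjoint for $i>j$. For $i=j$ they meet only in $Z_j$, where $Y_j^+$ and $Y_j^-$ are transversal, so that $(\alpha_ju,\beta_jv)=\chi(\overline{Z}_j,u\otimes^L v)$. $\Box$

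\begin{prop}\label{det}
We have $r(Y)=\#\Irr$. For every open $H\subset\Gamma$, the integer $d_H(Y)$ is the product of the cardinalities of the orbits of $H$ in $\Irr$.
\end{prop}

\textit{Proof:} By homotopy invariance and d\'evissage, $K(\cN)$ and $K'(\cN)$ are both $\Z^{\Irr}$. The pairing matches each irreducible representation with its dual. The stated values are thus $r(\cN)$ and $d_H(\cN)$, and we must show that $\lambda(Y)=\lambda(\cN)$.

Consider the pairs $(\cW,E)$ with a proper birational morphism $f:\cW\to X$ such that
$$K_{\cW}-f^*K_X=\sum_i(a_i-1)E_i,\qquad a_i>0.$$
Put $b_i=1/a_i-1$ and $b_I=\prod_{i\in I}b_i$, and define
$$\Sigma(\cW,E):=\sum_Ib_I\,\lambda(E_I)\in\mathbb{R}.$$
This is Batyrev's stringy Euler number \cite{Ba}, with $\lambda$ in place of the Euler number. We prove its invariance by factorization, as is done for elliptic genera in \cite{BL}. The joint use of destackification and semi-orthogonal decompositions goes back to \cite{BLS}.

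Take first an $m$-th root along $E_1$. This replaces $a_1$ by $ma_1$. For $1\notin I$, put $\lambda_0=\lambda(E_I)$ and $\lambda_1=\lambda(E_{I\cup\{1\}})$. By \ref{add}(3), the terms $I$ and $I\cup\{1\}$ of the new sum add up to $b_I$ times
$$\lambda_0+(m-1)\lambda_1+m\lambda_1\Big(\frac1{ma_1}-1\Big)=\lambda_0+b_1\lambda_1.$$
So $\Sigma$ is unchanged.

Next blow up a centre $C$ of codimension $c$, and let $J$ be the set of $i$ with $C\subset E_i$. The exceptional divisor $E_0$ has $a_0=c-|J|+\sum_{i\in J}a_i>0$. Write $I=I'\sqcup I''$ with $I'\subset J$ and $I''\cap J=\emptyset$. Then $C\cap E_I=C\cap E_{I''}$ has codimension $c-|I'|$ in $E_I$. The new stratum $I$ is the blow-up of $E_I$ along it, and the new stratum $I\cup\{0\}$ is the corresponding exceptional divisor. By \ref{add}(1) and (2), which also hold in codimension zero, $\Sigma$ increases by
$$\sum_{I''}b_{I''}\,\lambda(C\cap E_{I''})\sum_{I'\subset J}b_{I'}\Big(\frac{c-|I'|}{a_0}-1\Big).$$
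If $\Pi=\prod_{i\in J}1/a_i$, then $\sum_{I'}b_{I'}=\Pi$ and $\sum_{I'}|I'|b_{I'}=\Pi\sum_{i\in J}(1-a_i)$. The inner sum is therefore zero, and $\Sigma$ is again unchanged.

By \ref{fact}(1) there is now a pair of varieties $(Z,E)$, projective over $X$, with $\Sigma(Z,E)=\Sigma(\cN,\emptyset)=\lambda(\cN)$. Choose a dense open $U\subset X$ which misses the image of $E$, and over which $Z$ and $Y$ are isomorphic to $X$. By principalization, elementary blow-ups turn $(Z,E)$ and $(Y,\emptyset)$ into pairs whose boundaries are the preimages of $X-U$. By \ref{fact}(2) we conclude that $\Sigma(Z,E)=\Sigma(Y,\emptyset)=\lambda(Y)$. $\Box$

\subsection{Orthogonal representations of $2$-groups}

\begin{prop}\label{two}
Let $P$ be a finite $2$-group, and let $M$, $M'$ be orthogonal representations of $P$. Assume the following.
\begin{enumerate}
\item The real representations $M\otimes\mathbb{R}$ and $M'\otimes\mathbb{R}$ are equivariantly isometric.
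\item For every odd prime $p$, both $M\otimes\Q_p$ and $M'\otimes\Q_p$ contain a self-dual $P$-stable lattice.
\item For every subgroup $H\subset P$, the ratio of the determinants of the forms on $M^H$ and $M'^H$ has even $2$-adic valuation.
\end{enumerate}
Then $M$ and $M'$ are equivariantly isometric.
\end{prop}

\textit{Proof:} We use the classification of quadratic and hermitian forms over number fields (\cite[Ch. 6 and 10]{Sc}).

Let $S$ be a simple $\Q[P]$-module, with a positive definite invariant form $b$. The division algebra $D=End_P(S)$ carries the involution adjoint to $b$. Its centre $K$ is contained in $\Q(\mu_{2^\infty})$, so it has a single place over $2$ and is unramified at the odd primes. For $p$ odd, $\Z_p[P]$ is a product of matrix algebras over unramified extensions of $\Z_p$. Hence $D$ splits at the odd places. Its invariants at the real places are all equal, since they are given by the Frobenius--Schur indicator. By reciprocity, $D$ is a totally definite quaternion algebra, a CM field or a totally real field. The involution is respectively the standard one, complex conjugation or the identity.

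The isotypic components of $M$ are mutually orthogonal, and so are those of $M'$. The two components of type $S$ correspond to hermitian forms $h$ and $h'$ over $D$. By (1) these have the same rank and the same signatures. In the quaternion case this implies $h\simeq h'$.

Suppose that $D=K$, and let $v$ be an odd place of the maximal real subfield of $K$. After multiplying $b$ by a scalar in the completion at $v$, the module $S_v$ contains a self-dual stable lattice. By Morita equivalence, (2) then says that $h_v$ and $h'_v$, rescaled by one and the same scalar, contain self-dual lattices.

If $K$ is a CM field, it follows that $h_v\simeq h'_v$, as $v$ is unramified in $K$. The forms $h$ and $h'$ then agree at all places but one. They agree at the last place by reciprocity, and so $h\simeq h'$.

If $K$ is totally real, write $K=\Q(\zeta+\zeta^{-1})$ with $\zeta$ a root of unity of order $2^e\geq4$. The ratio $\delta_S=\det h'/\det h$ is totally positive and has even valuation at every odd place. The Galois closure of $K(\sqrt{\delta_S})$ over $\Q$ is thus a totally real $2$-extension unramified outside $2$. Its only possible quadratic subfield is $\Q(\sqrt2)$. Its Galois group is therefore cyclic, and by Kronecker--Weber it lies in the real subfield of $\Q(\mu_{2^\infty})$. Consequently, modulo squares,
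$$\delta_S=(2+\zeta+\zeta^{-1})^{\epsilon_S},\qquad\epsilon_S\in\Z/2.$$
Note that $2+\zeta+\zeta^{-1}$ has norm $2$ over $\Q$.

We now compare determinants on $H$-invariants. The components of the first two kinds are isometric and contribute nothing. A component with $D=K$ totally real contributes the factor $N_{K/\Q}(\delta_S)^{\dim_KS^H}$ to the ratio. So (3) reads
$$\sum_S\epsilon_S\dim_KS^H\equiv0\pmod2\qquad\text{for all }H\subset P,$$
the sum being over the $S$ of this third kind. But $\dim_KS^H$ is the multiplicity of $S$ in $\Q[P/H]$. By the theorem of Ritter and Segal (\cite{Ri,Sg}), the $\Q[P/H]$ generate the group of virtual rational representations of a $2$-group. Hence every $\epsilon_S$ is zero.

The quadratic forms $h$ and $h'$ thus have the same determinant. At an odd place, unimodular forms are classified by rank and determinant, so $h_v\simeq h'_v$. Hilbert reciprocity gives the same at the place over $2$, and the Hasse--Minkowski theorem gives $h\simeq h'$. $\Box$

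\subsection{Proof of the theorem}

Let $A(Z_j)=\bigoplus_iA^i(Z_j)$ be the space of algebraic cycles on $\overline{Z}_j$ with rational coefficients, modulo numerical equivalence. With the intersection form it is an orthogonal representation of $\Gamma$. The Chern character identifies it with $N(Z_j)\otimes\Q$.

\begin{lem}\label{tate}
The cycle class maps identify $A(Z_j)\otimes\Q_p$ with $\bigoplus_iH^{2i}(\overline{Z}_j,\Q_p(i))$ for every $p$, and $A(Z_j)\otimes\overline{k}$ with the whole Hodge cohomology of $\overline{Z}_j$. Moreover, for every $i$ there is an isomorphism of $\Gamma$-modules
$$\bigoplus_jA^{i-n_j}(Z_j)\simeq\Q^{\Cl^i}.$$
\end{lem}

\textit{Proof:} Spread everything out over an integral scheme of finite type over $\Z$ with function field $k$. After shrinking it, \ref{count} and (\ref{cells}) give, at each of its $\mathbb{F}_q$-points,
\begin{equation}\label{pts}
\sum_jq^{n_j}\,\#Z_j(\mathbb{F}_q)=\sum_iq^i\,\#\Cl^i(\mathbb{F}_q).
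\end{equation}
Apply this to all finite extensions of one residue field. By the Weil conjectures there is no cancellation between Frobenius eigenvalues on the left. So the sum of all the Betti numbers of all the $Z_j$ is $\#\Cl$.

On the other hand, \ref{add}(4) and \ref{det} give $\sum_j\dim A(Z_j)=\#\Irr=\#\Cl$. Cycles which form a basis of $A(Z_j)$ have an invertible intersection matrix, so their classes in \'etale or Hodge cohomology are independent. By the count they form a basis. By Poincar\'e duality, a numerically trivial cycle then has class zero. This proves the first assertion.

The left side of (\ref{pts}) is now $\sum_iq^it_i$, where $t_i$ is the trace of Frobenius on $\bigoplus_jA^{i-n_j}(Z_j)$. The $t_i$ are integers bounded independently of $q$, so $t_i=\#\Cl^i(\mathbb{F}_q)$ once $q$ is large. By Chebotarev's theorem, every element of a finite quotient of $\Gamma$ is a Frobenius element with $q$ arbitrarily large. The two modules therefore have the same character. $\Box$\\

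Consider the orthogonal representations
$$M=\bigoplus_j\qf{-1}^{n_j}A(Z_j)\;\oplus\;\Q^{\Cl^{\odd}},\qquad M'=\Q^{\Irr}\oplus\qf{-1}\Q^{\Cl^{\odd}},$$
where $\qf{-1}$ changes the sign of the form. By \ref{LR} and \ref{tate} we have $\chi_c(Z_j)=\tw(A(Z_j))$. In view of (\ref{cells}), the theorem is exactly the equality $\tw(M)=\tw(M')$.

Let $P$ be a Sylow $2$-subgroup of a finite quotient of $\Gamma$ through which both actions factor. We check the three hypotheses of \ref{two}.\\

(1) A real orthogonal representation is determined by its underlying module and by its signature, the difference of its positive and negative parts in the representation ring. By \ref{diag} and \ref{tate}, both $M$ and $M'$ have underlying module $\Q^{\Cl}\oplus\Q^{\Cl^{\odd}}$.

The Lefschetz decomposition of $A(Z_j)$ for an ample class defined over $k$ is equivariant. The Hodge--Riemann relations then show that $A(Z_j)$ has signature $\sum_i(-1)^i[A^i(Z_j)]$. By \ref{tate}, the signature of $M$ is
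$$\sum_i(-1)^i[\Q^{\Cl^i}]+[\Q^{\Cl^{\odd}}]=[\Q^{\Cl}]-[\Q^{\Cl^{\odd}}].$$
By \ref{diag} this is also the signature of $M'$.\\

(2) Permutation lattices are self-dual. In $A(Z_j)\otimes\Q_p$, the image of $\bigoplus_iH^{2i}(\overline{Z}_j,\Z_p(i))$ is a stable lattice, and it is self-dual by Poincar\'e duality.\\

(3) Let $H\subset\Gamma$ be open. On $Z_j$ the Euler pairing is $\int ch(u)\,ch(v)\,td(Z_j)$. Multiplication by the Todd class is unipotent and commutes with $\Gamma$. So, up to sign and rational squares, $d_H(Z_j)$ is the determinant of the intersection form on $A(Z_j)^H$. By \ref{add}(4) and \ref{det}, the product of the $d_H(Z_j)$ is the product of the cardinalities of the orbits of $H$ in $\Irr$. This is the determinant of $(\Q^{\Irr})^H$. Thus $M^H$ and $M'^H$ have the same determinant, up to sign and squares.\\

By \ref{two}, $M$ and $M'$ are isometric as representations of $P$. The forms $\tw(M)$ and $\tw(M')$ therefore become isometric over the fixed field of $P$, which has odd degree over $k$. By Springer's theorem they are isometric over $k$. (This passage to a Sylow subgroup is the one used for trace forms in \cite{BFS}.) Theorem \ref{main} is proved. $\Box$

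\section{Two applications}

\subsection{The formula with conjugacy classes}

If one formally replaces the class of $\mathbb{A}^1$ by $\qf{-1}$ in the motivic McKay correspondence, one is led to the expression
$$\chi^{cl}_x:=\sum_i\qf{-1}^i\,\Tr(\Cl_x^i).$$
The theorem says exactly when this is the right answer. Let $I\subset\GW(k(x))$ be the ideal of elements of rank zero.

\begin{cor}\label{naive}
In the situation of \ref{main},
$$\chi_c(Y_x)-\chi^{cl}_x=\Tr(\Irr_x)-\Tr(\Cl_x).$$
This is a torsion element of $I^3$. It vanishes if $k(x)$ is a number field, and also if $\cG_x=BG$ for a constant group $G$.
\end{cor}

\textit{Proof:} The equality restates \ref{main}. By \ref{diag}, the two \'etale algebras have the same permutation representation. Their trace forms thus have the same rank, discriminant and signatures. By Serre's formula \cite{Se} they also have the same Hasse--Witt invariant (compare \cite{Pe}). The difference lies in $I^3$ by Merkurjev's theorem, and is torsion by Pfister's local-global principle. Over a number field these invariants classify quadratic forms. For constant $G$, both algebras are defined over $\Q$, where \ref{diag} also holds. $\Box$\\

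Thus, for a constant group $G\subset SL(V)$ over any $k$, the fibre over the origin of $V/G$ has Euler characteristic
$$\sum_c\Tr_{L_c/k}\big\langle(-1)^{\age}\big\rangle,\qquad L_c=k\otimes\Q(\mu_{|c|})^{N_G(c)}.$$
Here $c$ runs through the conjugacy classes of cyclic subgroups of $G$, and the age is viewed as a locally constant function on $\Spec L_c$.

\begin{prop}\label{ex}
Over $k=\Q(a,b)$, with $a$ and $b$ indeterminates, there is a finite subgroup scheme $G\subset SL_4$ such that $\mathbb{A}^4/G$ has a projective crepant resolution, and $\chi_c(Y_0)\neq\chi_0^{cl}$ for every such resolution.
\end{prop}

\textit{Proof:} Let $L=k(\sqrt a,\sqrt b)$, with Galois group $\Delta=(\Z/2)^2$ and trace form $T=\qf{1,a,b,ab}$. Let $G_0\simeq\mu_2^3$ be the group of diagonal matrices in $SL_4$ with entries $\pm1$. Let $\Delta$ permute the four coordinates simply transitively. We define $G$ by twisting $G_0$ and $\mathbb{A}^4$ by $L$. The quotient is the hypersurface $w^2=N_{L/k}(z)$.

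The toric variety $\mathbb{A}^4/G_0$ is given by the cone over a tetrahedron whose lattice points are its four vertices and the six midpoints of its edges. Cut off the four corners, and divide the remaining octahedron into four along one of its diagonals. This triangulation is unimodular and regular. It is $\Delta$-invariant, since $\Delta$ preserves each diagonal. Its twist is a projective crepant resolution of $\mathbb{A}^4/G$.

The group $\Delta$ fixes four characters of $G_0$ and permutes the other four simply transitively. On $G_0$ itself it has two fixed points and three orbits of length two, with distinct stabilizers. Using $\qf{2,2}=\qf{1,1}$, we get
$$\Tr(\Irr)=4+T,\qquad\Tr(\Cl)=2+\qf2\qf{1,a,1,b,1,ab}=4+\qf2T.$$
In the Witt ring the difference is the Pfister form $\qf{1,-2}\otimes\qf{1,a}\otimes\qf{1,b}$. It is anisotropic, even over $\Q((a))((b))$. We conclude by \ref{naive}. $\Box$\\

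\textit{Remark:} This example gives an independent check of \ref{main}. The central fibre of the toric resolution is the disjoint union of a form of $\mathbb{P}^1\times\mathbb{P}^1$, whose rulings are each defined over $k$, and of $\mathbb{A}^1_L$. Its Euler characteristic is therefore $2+2\qf{-1}+\qf{-1}T$. The theorem gives $4+T+(\qf{-1}-1)(2+\qf2T)$. The two agree, because $(\qf{-1}-1)\qf2=\qf{-1}-1$.

\subsection{Linear quotients and isolated singularities}

\begin{cor}
Let $G\subset SL(V)$ be a finite subgroup scheme, and $Y$ a projective crepant resolution of $V/G$. Then
$$\chi_c(Y)=\qf{-1}^{\dim V}\Big(\Tr(\Irr)+(\qf{-1}-1)\Tr(\Cl^{\odd})\Big).$$
\end{cor}

\textit{Proof:} The argument of \ref{cone}, applied to $\cO(V/G)$ in place of $R$, shows that $Y$ is $\Gm$-equivariant. The bundle $Y_j^+\to Z_j$ has rank $\dim V-\dim Z_j-n_j$. When $\dim Z_j$ is odd, $\chi_c(Z_j)$ is hyperbolic, and so is unchanged by multiplication by $\qf{-1}$. Hence $\chi_c(Y)=\qf{-1}^{\dim V}\chi_c(F)$. $\Box$

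\begin{cor}
Let $X$ have isolated Gorenstein quotient singularities, with smooth locus $U$. For every projective crepant resolution $Y$ of $X$,
$$\chi_c(Y)=\chi_c(U)+\sum_{x\notin U}\Tr_{k(x)/k}\Big(\Tr(\Irr_x)+(\qf{-1}-1)\Tr(\Cl_x^{\odd})\Big).$$
In particular, $\chi_c(Y)$ does not depend on the choice of $Y$.
\end{cor}

\textit{Proof:} A crepant resolution is an isomorphism over $U$. By \ref{LR}, viewing a $k(x)$-variety over $k$ has the effect of applying the transfer $\Tr_{k(x)/k}$ to $\chi_c$. It remains to use additivity and \ref{main}. $\Box$

\section{The case of non-isolated singularities}

For general $X$, the schemes $\Irr_x$ and $\Cl_x^{\odd}$ are the fibres of finite \'etale covers of the strata of a stratification. They define classes $[\Irr_X]$ and $[\Cl_X^{\odd}]$ in $K_0(\mathrm{Var}_k)$.\\

\textit{Question:} Does every projective crepant resolution $Y$ of $X$ satisfy
$$\chi_c(Y)=\chi_c(\Irr_X)+(\qf{-1}-1)\,\chi_c(\Cl_X^{\odd})\;?$$

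I do not know how to prove this. It is not a formal consequence of \ref{main}, because the Euler characteristics of the fibres of a morphism do not determine that of its source. For instance, take $k=\Q$ and compare the cube map of $\Gm$ with the projection $\Gm\times\mu_3\to\Gm$. All their fibres have trace form $\qf{3,1,-1}$. Their sources have Euler characteristics $\qf{-1}-1$ and $\qf3(\qf{-1}-1)$, which differ because $3$ is not a sum of two rational squares.

\end{document}
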